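# The generic Gröbner walk without perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generic Gröbner walk of Fukuda, Jensen, Lauritzen and Thomas converts Gröbner bases using only comparisons in term orders. Its correctness is usually deduced from the classical walk along a perturbed line in the Gröbner fan. We prove it directly from the division algorithm. The facet preorder is decided by a single row of its defining matrices, and this gives a formula for the term orders before and after each step. Correctness and termination then need no perturbation, no line and no Gröbner fan. The geometric part of the theorem, that the walk follows the perturbed line and crosses only facets, follows as a consequence.

## 1. The theorem

Let $I$ be an ideal of $R=k[x_1,\dots,x_n]$, where $k$ is a field. A *term order* is a total order on $\mathbb R^n$, invariant under translations and positive scalings, in which the unit vectors $e_1,\dots,e_n$ are positive. It orders monomials by their exponents. The *basis of* a term order means the reduced Gröbner basis of $I$ for that order, with its leading terms marked.

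We use only the following textbook facts [CLO, Ch. 2].

- Reduced Gröbner bases exist, are finite and unique, and are computed by Buchberger's algorithm followed by autoreduction.
- Division of $f$ by a marked Gröbner basis $G$ of $I$ leaves a remainder $f^G$. It is the unique polynomial congruent to $f$ modulo $I$ with no term divisible by a marked term.

For a basis $G$, let $\partial G$ be the set of vectors $a-b$, where $x^a$ is the marked monomial of some $g\in G$ and $x^b$ is another monomial of $g$. We regard weight vectors $p$ as linear forms. The *Gröbner cone* of $G$ is
$$C(G)=\{p\in\mathbb R^n_{\ge0}: p(v)\ge 0\text{ for all }v\in\partial G\}.$$

Fix term orders $<_1$ and $<_2$, given by bases of linear forms $\omega_1,\dots,\omega_n$ and $\tau_1,\dots,\tau_n$. Thus $v>_1 0$ means that the first nonzero $\omega_i(v)$ is positive, and likewise for $<_2$ and the $\tau_i$. Put
$$D=\{v\in\mathbb R^n: v>_1 0,\ v<_2 0\}.$$
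The *facet preorder* on $D$ is defined by
$$u\prec v\iff \tau_i(u)\,v<_1\tau_i(v)\,u\ \text{ for the first $i$ at which these two vectors differ.}$$
We write $u\sim v$ if they never differ. This is the comparison $Tuv^t<_1Tvu^t$ of [FJLT, §4, (3)], written row by row.

**The generic walk.** Let $G_0$ be the basis of $<_1$. For $j=1,2,\dots$, put $G=G_{j-1}$ and do the following.

1. If $\partial G\cap D=\emptyset$, output $G$ and stop. Otherwise let $w=w_j$ be a $\prec$-least element of $\partial G\cap D$.
2. For $g\in G$ with marked term $x^a$, let $g_w$ be the sum of $x^a$ and the terms $cx^b$ of $g$ with $a-b\in D$ and $a-b\sim w$.
3. Compute the marked reduced Gröbner basis $H$ of $\langle g_w:g\in G\rangle$ for $<_2$.
4. Give $\{h-h^G:h\in H\}$ the marks of $H$, and autoreduce it to obtain $G_j$.

In [FJLT], step 1 considers only vectors that come after the previous $w$. Part (b) below shows that this restriction removes nothing, so the two algorithms are the same.

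For the geometric statement, put
$$\omega_\delta=\sum_i\delta^{i-1}\omega_i,\qquad \tau_\varepsilon=\sum_i\varepsilon^{i-1}\tau_i,\qquad p_t=(1-t)\,\omega_\delta+t\,\tau_\varepsilon\quad(0\le t\le1).$$

**Theorem** (Fukuda, Jensen, Lauritzen, Thomas [FJLT, §4]).

**(a)** *The relation $\preceq$ is a total preorder on $D$, and $u\sim v$ exactly when $u$ is a positive multiple of $v$.*

**(b)** *Each $G_j$ is the basis of a term order. For $j\ge1$, every element of $\partial G_j\cap D$ is $\succ w_j$. The walk stops at some $G_m$, and $G_m$ is the basis of $<_2$.*

**(c)** *Let $E\subset\mathbb R^n\setminus\{0\}$ be a finite set containing $w_1,\dots,w_m$. The following hold for all sufficiently small $\delta>0$ and, given $\delta$, all sufficiently small $\varepsilon>0$.*

- **(c1)** *For $v\in E\cap D$, the function $p_t(v)$ has a unique zero $t_v\in(0,1)$. For $u,v\in E\cap D$ we have $t_u<t_v\iff u\prec v$.*
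- **(c2)** *On the $m+1$ successive intervals of $[0,1]\setminus\{t_{w_1},\dots,t_{w_m}\}$, the point $p_t$ lies in the interior of $C(G_0),\dots,C(G_m)$, respectively.*
- **(c3)** *The intersection $C(G_{j-1})\cap C(G_j)$ is a facet of both cones, and $q=p_{t_{w_j}}$ lies in its relative interior. The polynomials $g_{w_j}$ of step 2 are the initial forms $\operatorname{in}_q(g)$, and they generate $\operatorname{in}_q(I)$.*

The source states these results in running text, for rational $\omega_i,\tau_i$, with $E$ the union of the sets $\partial G$ over all reduced Gröbner bases of $I$. We allow real $\omega_i,\tau_i$, which by Robbiano's classification [R] covers all monomial orders.

## 2. Earlier proofs and what is new

The Gröbner walk is due to Collart, Kalkbrener and Mall [CKM]. It follows a line through the Gröbner fan of Mora and Robbiano [MR]. Numerical perturbations of the line were studied in [AGK] and [T].

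The proof in [FJLT] first develops the classical walk. It then uses finiteness of the fan to collect the difference vectors of all reduced Gröbner bases of $I$. From these it builds two auxiliary sets, chooses $\delta$ and $\varepsilon$ for them, and proves (c1). Part (b) is inherited from the classical walk.

Jensen simplified the walk in his thesis [J1] and describes a variant of that simplification in [J2, §6.1]. There only the starting point is perturbed, and the target is a single weight vector $\tau$. Crossing times along the line are then compared by comparing $\tau(u)v$ with $\tau(v)u$. This is the simplest earlier argument I know. Fukuda, Jensen and Thomas [FJT] orient the graph of the Gröbner fan acyclically with a unique sink, which gives termination for walks known to follow that orientation. The recent account of Ferry and Nowell [FN] also works in the fan and refers to [N] for proofs. I know [J1] and [N] only through [J2] and [FN].

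**What is new is the proof.** Lemma 1 reduces the full facet preorder to a sorting rule, and Lemma 2 turns that rule into explicit term orders on the two sides of each step. These two lemmas are three-case sign checks that do not mention $I$. They replace the geometric apparatus as follows.

| Claim | Earlier route | Here |
|---|---|---|
| $\preceq$ is a total preorder | crossing times of a perturbed line | inspection of one row |
| each step is valid | the classical walk, at a crossing point in the fan | the linear map (2) and division |
| the walk stops | finiteness of the fan | finiteness of one Gröbner basis |

The parameters $\delta,\varepsilon$ and the cones occur only in §6, because statement (c) mentions them.

Several ingredients are borrowed. The equal-level case of Lemma 1 is Jensen's one-row comparison. Lemmas 3 and 4 are standard in substance (compare [St, Ch. 1] and [FJLT, Prop. 3.2]) and are proved here in full. Tracking orders by inversion sets is modelled on reflection orders in Coxeter groups [D]. The termination argument is a monotone version of the compactness argument for universal Gröbner bases [Sch, Si], and monotonicity makes compactness unnecessary.

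## 3. The term orders along the walk

For $v<_2 0$, define the *level* $\ell(v)$ as the first $i$ with $\tau_i(v)\neq0$. Let $\hat v$ be the positive multiple of $v$ with $\tau_{\ell(v)}(\hat v)=-1$.

**Lemma 1.** *For $u,v\in D$ we have $u\sim v\iff\hat u=\hat v$, and*
$$u\prec v\iff \ell(u)<\ell(v),\ \text{ or }\ \ell(u)=\ell(v)\text{ and }\hat u<_1\hat v.\tag{1}$$

*Proof.* Positive scaling of $u$ or $v$ changes nothing, so assume $u=\hat u$ and $v=\hat v$. If $u=v$, then $u\sim v$. Otherwise let $i=\min(\ell(u),\ell(v))$. Before index $i$, both vectors in the definition of $\prec$ vanish. At index $i$, the pair $(\tau_i(u)v,\ \tau_i(v)u)$ equals
$$(-v,\,0),\qquad(-v,\,-u),\qquad(0,\,-u)$$
according as $\ell(u)$ is less than, equal to, or greater than $\ell(v)$. In each case the two entries differ. Comparing them, with $u,v>_10$, gives (1). ∎

So the facet preorder sorts vectors lexicographically by the key $(\ell(v),\hat v)$. **This proves (a).**

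Now fix $w\in D$, let $i=\ell(w)$, and define a linear map
$$d_w(v)=\bigl(\tau_1(v),\dots,\tau_{i-1}(v),\ v+\tau_i(v)\,\hat w\bigr)\in\mathbb R^{i-1}\times\mathbb R^n.\tag{2}$$
Its kernel is $\mathbb Rw$. Order its target lexicographically, using $<_1$ on the factor $\mathbb R^n$.

**Lemma 2.** *Let $v<_2 0$. If $v\in D$, then $d_w(v)$ is negative, zero or positive according as $v\prec w$, $v\sim w$ or $v\succ w$. If $v\notin D$, then $d_w(v)$ is negative.*

*Proof.* Assume $v=\hat v$.

- If $\ell(v)<i$, the first nonzero entry of $d_w(v)$ is $-1$.
- If $\ell(v)=i$, then $d_w(v)=(0,\ v-\hat w)$.
- If $\ell(v)>i$, then $d_w(v)=(0,\ v)$.

For $v\in D$ the claim now follows from Lemma 1. For $v\notin D$ we have $v<_10<_1\hat w$, so $d_w(v)$ is negative in all three cases. ∎

Let $<_w^-$ be the order that compares by $d_w$ and breaks ties by $<_1$. Let $<_w^+$ compare by $d_w$ and break ties by $<_2$. Lemma 2 gives $d_w(-e_r)<0$ for every $r$, so both are term orders.

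The *inversion set* of a term order $<$ records where it disagrees with the target:
$$\operatorname{Inv}(<)=\{v: v>0,\ v<_2 0\}.$$
Thus $\operatorname{Inv}(<_1)=D$ and $\operatorname{Inv}(<_2)=\emptyset$. By Lemma 2,
$$\operatorname{Inv}(<_w^-)=\{v\in D:v\succeq w\},\qquad \operatorname{Inv}(<_w^+)=\{v\in D:v\succ w\}.\tag{3}$$

## 4. Two consequences of division

In this section $G$ is the basis of a term order $<$.

**Lemma 3.** *If every vector of $\partial G$ is positive for a term order $<'$, then $G$ is the basis of $<'$. This holds in particular if*
$$\partial G\cap\operatorname{Inv}(<)\ \subseteq\ \operatorname{Inv}(<')\ \subseteq\ \operatorname{Inv}(<).$$

*Proof.* The marked terms are also the leading terms for $<'$. Divide a nonzero $f\in I$ by $G$, using $<'$. The remainder lies in $I$ and has no term divisible by a marked term, so it is zero. Hence the $<'$-leading term of $f$ is divisible by a marked term. So $G$ is a Gröbner basis for $<'$, and being reduced depends only on the marks.

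For the second assertion, let $v\in\partial G$, so that $v>0$. If $v<_20$, the first inclusion gives $v>'0$. If $v>_20$, then $-v$ is not in $\operatorname{Inv}(<)$, hence not in $\operatorname{Inv}(<')$, and again $v>'0$. ∎

A linear map $d$ from $\mathbb R^n$ to a totally ordered vector space grades $R$ by $\deg x^a=d(a)$. For $f\ne0$, let $\operatorname{in}_d(f)$ be its homogeneous component of largest degree, and call that degree $\deg f$.

**Lemma 4.** *Suppose $d(v)\ge0$ for all $v\in\partial G$, and let $J=\langle\operatorname{in}_d(g):g\in G\rangle$.*

1. *If $0\ne f\in I$, then $\operatorname{in}_d(f)\in J$.*
2. *If $0\neq h\in J$ is homogeneous, then $\operatorname{in}_d(h-h^G)=h$.*

*Proof.* By hypothesis, each step of division by $G$ replaces a term by terms of no larger degree.

For the first claim, division gives $f=\sum m_rg_r$, with terms $m_r$, elements $g_r\in G$ and $\deg(m_rg_r)\le\deg f$. Take the component of degree $\deg f$.

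For the second, write $h=\sum m_r\operatorname{in}_d(g_r)$, with terms $m_r$ and all summands of degree $\deg h$. Then $f=h-\sum m_rg_r$ has only terms of smaller degree. Hence so does $f^G=h^G$. ∎

## 5. Proof of (b)

Let $<^{(0)}$ be $<_1$, and let $<^{(j)}$ be $<^+_{w_j}$ for $j\ge1$. Write $D_j=\operatorname{Inv}(<^{(j)})$. Thus $D_0=D$, and $D_j=\{v\in D:v\succ w_j\}$ for $j\geq1$. We prove by induction that

> $G_j$ is the basis of $<^{(j)}$.

This holds for $j=0$. Assume it for $G=G_j$. The vectors of $\partial G$ are positive for $<^{(j)}$, so
$$\partial G\cap D=\partial G\cap D_j.\tag{4}$$
This is the second assertion of (b).

**If the walk stops at $G$,** the set (4) is empty. By Lemma 3, $G$ is the basis of $<_2$.

**Otherwise,** let $w=w_{j+1}$ and $d=d_w$. Since $w$ is a least element of the set (4),
$$\partial G\cap D_j\ \subseteq\ \{v\in D:v\succeq w\}\ \subseteq\ D_j.$$
By (3) and Lemma 3, $G$ is the basis of $<_w^-$. So each $v\in\partial G$ either has $d(v)>0$ or is a positive multiple of $w$. Therefore $g_w=\operatorname{in}_d(g)$ for all $g\in G$, and Lemma 4 applies to $J=\langle g_w:g\in G\rangle$.

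The reduced Gröbner basis $H$ of $J$ consists of homogeneous polynomials, since Buchberger's algorithm and autoreduction preserve homogeneity. Let $0\ne f\in I$. The $<_w^+$-leading term of $f$ is the $<_2$-leading term of $\operatorname{in}_d(f)$, and $\operatorname{in}_d(f)\in J$ by Lemma 4(1). So this term is divisible by the marked term of some $h\in H$. By Lemma 4(2), the marked term of each $h\in H$ is the $<_w^+$-leading term of $h-h^G\in I$.

Hence $\{h-h^G:h\in H\}$ is a correctly marked Gröbner basis of $I$ for $<_w^+$. Autoreduction gives the basis of $<^+_w$, which completes the induction.

**Termination.** Suppose the walk never stops. By (4) we have $w_1\prec w_2\prec\cdots$, so $D_0\supseteq D_1\supseteq\cdots$. The sign of any vector under $<^{(j)}$ therefore changes at most once as $j$ grows. The eventual signs define a term order, because each instance of an axiom involves only finitely many vectors.

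Let $G$ be the basis of this order. For all large $j$, the finitely many vectors of $\partial G$ are positive for $<^{(j)}$, so $G_j=G$ by Lemma 3. Then $w_{j+1}\sim w_{j+2}$ for large $j$, a contradiction. ∎

## 6. Proof of (c)

Enlarge $E$ so that $E=-E$ and $E$ contains the unit vectors and $\partial G_0,\dots,\partial G_m$.

**Crossing times.** At small positive arguments, a real polynomial has the sign of its lowest nonzero coefficient. So for small $\delta$, the form $\omega_\delta$ gives the $<_1$-sign of every vector of $E$ and of every $\hat u-\hat v$ with $u,v\in E\cap D$. Fix such a $\delta$. Likewise, for small $\varepsilon$, the form $\tau_\varepsilon$ gives the $<_2$-signs on $E$.

Let $v\in E$ with $v<_20$. If $v\notin D$, then $p_t(v)<0$ on all of $[0,1]$. If $v\in D$, then $p_t(v)$ passes from positive to negative at a unique $t_v\in(0,1)$, and
$$\frac{t_v}{1-t_v}=\frac{\omega_\delta(\hat v)}{-\tau_\varepsilon(\hat v)}=\varepsilon^{1-\ell(v)}\bigl(\omega_\delta(\hat v)+O(\varepsilon)\bigr).$$
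These numbers depend only on $\hat v$. For small $\varepsilon$ they are sorted first by $\ell(v)$ and then by $\omega_\delta(\hat v)$. By Lemma 1 this proves (c1).

**The crossings.** Fix $j\geq1$, and put $w=w_j$, $d=d_w$ and $q=p_{t_w}$. The signs just found are those listed in Lemma 2, so
$$q(v)\text{ and }d(v)\text{ have the same sign for every }v\in E.\tag{5}$$
Hence $\operatorname{in}_q(g)=\operatorname{in}_d(g)=g_w$ for $g\in G_{j-1}$. These forms generate $\operatorname{in}_q(I)$, by Lemma 4(1) for the grading $q$.

By §5, $G_{j-1}$ and $G_j$ are the bases of $<_w^-$ and $<_w^+$. So by (5), $q$ strictly satisfies all the inequalities defining their cones, except those given by multiples of $w$. Such multiples are positive in $\partial G_{j-1}$ and negative in $\partial G_j$.

Both kinds occur. First, $w\in\partial G_{j-1}$. Second, if $\partial G_j$ contained no multiple of $w$, Lemma 3 would make $G_j$ the basis of $<^-_w$. Then $G_j=G_{j-1}$ and $w\in\partial G_j$, a contradiction.

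Thus, near $q$, the cones $C(G_{j-1})$ and $C(G_j)$ coincide with the half-spaces $p(w)\ge0$ and $p(w)\le0$. Each cone meets $w^\perp$ in a facet with $q$ in its relative interior, and at $q$ the line passes from the interior of the first cone to the interior of the second. By the choice of $\delta$ and $\varepsilon$, the endpoints $p_0$ and $p_1$ are interior to $C(G_0)$ and $C(G_m)$. Since the interiors are convex, (c2) follows.

**The two facets coincide.** Let $G,G'$ be $G_{j-1},G_j$ in either order, and let $p\in C(G)\cap w^\perp$. Consider the lexicographic grading $d'=(p,d)$. It is nonnegative on $\partial G$ and has the same kernel as $d$, so $\operatorname{in}_{d'}(g)=\operatorname{in}_d(g)$ for $g\in G$.

Take $g'\in G'$ and put $h=\operatorname{in}_{d'}(g')$. Lemma 4(1) for $d'$, followed by Lemma 4(2) for $d$, gives $h=\operatorname{in}_d(f)$ with $f=h-h^G\in I$. The order $<_w^{\pm}$ belonging to $G'$ compares by $d$ first, so its leading monomial of $f$ occurs in $h$, and hence in $g'$. As $G'$ is reduced, this monomial must be the marked monomial of $g'$.

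Thus every marked monomial of $G'$ has maximal $p$-weight in its polynomial, which means $p\in C(G')$. So the two facets are equal. The cones lie on opposite sides of $w^\perp$, so this facet is their intersection. This proves (c3) and completes the proof of the theorem. ∎

## References

[AGK] B. Amrhein, O. Gloor, W. Küchlin, On the walk, *Theoret. Comput. Sci.* 187 (1997), 179–202.

[CKM] S. Collart, M. Kalkbrener, D. Mall, Converting bases with the Gröbner walk, *J. Symbolic Comput.* 24 (1997), 465–469.

[CLO] D. Cox, J. Little, D. O'Shea, *Ideals, Varieties, and Algorithms*, 4th ed., Springer, 2015.

[D] M. Dyer, Hecke algebras and shellings of Bruhat intervals, *Compositio Math.* 89 (1993), 91–115.

[FJLT] K. Fukuda, A. N. Jensen, N. Lauritzen, R. Thomas, The generic Gröbner walk, *J. Symbolic Comput.* 42 (2007), 298–312. Numbering follows arXiv:math/0501345.

[FJT] K. Fukuda, A. N. Jensen, R. Thomas, Computing Gröbner fans, *Math. Comp.* 76 (2007), 2189–2212.

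[FN] K. Ferry, F. Nowell, The GroebnerWalk.jl package for OSCAR, *J. Softw. Algebra Geom.* 16 (2026), 21–30.

[J1] A. N. Jensen, *Algorithmic Aspects of Gröbner Fans and Tropical Varieties*, PhD thesis, University of Aarhus, 2007.

[J2] A. N. Jensen, Tropical homotopy continuation, arXiv:1601.02818.

[MR] T. Mora, L. Robbiano, The Gröbner fan of an ideal, *J. Symbolic Comput.* 6 (1988), 183–208.

[N] F. Nowell, *The Gröbner walk revisited*, as cited in [FN].

[R] L. Robbiano, Term orderings on the polynomial ring, in *EUROCAL '85*, Lecture Notes in Comput. Sci. 204, Springer, 1985, 513–517.

[Sch] N. Schwartz, Stability of Gröbner bases, *J. Pure Appl. Algebra* 53 (1988), 171–186.

[Si] A. S. Sikora, Topology on the spaces of orderings of groups, *Bull. London Math. Soc.* 36 (2004), 519–526.

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[T] Q.-N. Tran, A fast algorithm for Gröbner basis conversion and its applications, *J. Symbolic Comput.* 30 (2000), 451–467.
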